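\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\L{{\mathrm L}}
\def\R{{\mathrm R}}
\def\f{\varphi}
\def\1{{\mathbf 1}}
\def\flip{{\mathsf F}}
\def\im{{\rm Im}\,}
\def\supp{{\rm supp}\,}
\def\tin{{\mathrm{in}}}
\def\tout{{\mathrm{out}}}
\def\<{\langle}
\def\>{\rangle}
\def\poincare{{{\mathcal P}^\uparrow_+}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Construction of wedge-local nets with momentum transfer\\ in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
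\maketitle

\begin{abstract}
Wedge-local nets with nontrivial S-matrix exist on four-dimensional Minkowski space, but in the
examples known so far a collision only changes the phase of the wave function. We construct a family
of Poincar\'e covariant, asymptotically complete wedge-local nets, describing one massive scalar
particle, in which collisions change the momenta of the particles.

The Fock space is twisted by a two-particle operator whose partial expectations satisfy the
Longo-Witten condition. We obtain such an operator from Adler's recutting of polygons, applied to the
transverse momenta, together with a rapidity-dependent power of a Jacobian. The S-matrix is computed
for any number of particles.
\end{abstract}

\section{Introduction}\label{introduction}

No interacting net of local observables is known on four-dimensional Minkowski space. The situation is
better if the observables are only required to be localized in wedges. Poincar\'e covariant
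wedge-local nets with nontrivial scattering were obtained from the free field by Grosse and Lechner
\cite{GL07}, by warped convolution \cite{BLS11} and by more general deformations
\cite{Lechner12, Alazzawi13}. Wedge-locality suffices to define collision states of two particles
\cite{BS07}, and even of any number of particles \cite{Duell18}, and the Grosse-Lechner models are
asymptotically complete \cite{DD23}.

In all these four-dimensional models the S-matrix multiplies the wave function by a phase, so the
particles leave with the momenta with which they came. This limitation was pointed out in
\cite{Lechner12}. Later constructions with a richer interaction, such as those with particle production
\cite{BT13} or with matrix-valued scattering functions \cite{LS14, BT15, AL17}, are two-dimensional.
To our knowledge, it has remained open whether a wedge-local net in four dimensions can exhibit
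momentum transfer at all.

In this paper we construct such nets. They have the Poincar\'e representation of the free scalar field
of mass $m>0$, satisfy the Bisognano-Wichmann property and wedge duality, and are asymptotically
complete. When two particles collide, the components of their momenta along the edge of the wedge are
reflected in the line spanned by their sum, and the other components stay the same. If these transverse
momenta are $a,b\in\RR^2$, the momentum transfer has the size $2|a\wedge b|/|a+b|$. The family depends
on an inner symmetric function and on a parameter which connects it to the free field
(Theorem \ref{th:main}).

Our commutativity lemma is modelled on one in Tanimoto's construction of massless two-dimensional nets \cite{Tanimoto12}. There
the S-matrix is decomposed with respect to one of its two tensor factors. Each fibre is a product of
Longo-Witten endomorphisms \cite{LW11} of the other factor, and wedge-locality follows because these
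form a semigroup. A decomposition over the momentum of a particle presupposes that this momentum is
conserved. We therefore replace the fibres by partial expectations, for which the semigroup argument
still works. It remains to find a solution of the Yang-Baxter equation which moves the momenta and
whose partial expectations are of Longo-Witten type. The reflection described above is known in discrete
geometry as recutting of polygons, and it solves the Yang-Baxter equation \cite{Adler93, Veselov03}.
With one argument fixed, it acts on the other by a M\"obius transformation of a circle
(cf.\ \cite{TT13}), which does not preserve the measure. Our main observation is that the resulting
Jacobian $J$ is exactly compensated by the analytic continuation of the phase $J^{i\theta/\pi}$ in the
rapidity $\theta$, and that this phase is compatible with the Yang-Baxter equation.

The twisted Fock spaces which we use go back to \cite{LM95, Lechner03, LS14}. The reduction of
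wedge-locality to the Yang-Baxter equation and a two-particle crossing condition is known in several
forms: see \cite{BT15} for matrix-valued Longo-Witten endomorphisms, \cite{HL18} for Yang-Baxter
operators built from representations of $SO(d,1)$, and \cite{CL23} for general twists and their modular
theory. We include the short proof of the form we need. What is new is the twist, and the
four-dimensional nets that it produces. As in \cite{GL07}, their S-matrix depends on the wedge. They have
no particle production, and we do not claim that they contain observables localized in bounded regions.

In Section \ref{preliminaries} we fix the notation for wedge-local nets and their scattering theory.
In Section \ref{general} we prove the commutativity lemma, associate a net to each admissible twist and
compute its S-matrix. In Section \ref{recutting} we construct admissible twists from recutting and
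obtain the main result. Section \ref{conclusion} discusses what remains open.

\section{Preliminaries}\label{preliminaries}

\subsection{Wedge-local nets}\label{nets}
We write $x\cdot y=x_0y_0-x_1y_1-x_2y_2-x_3y_3$ on $\RR^4$. Scalar products in Hilbert spaces are linear
in the second argument. The standard wedges are
\[
W_\L:=\{x\in\RR^4: x_1<-|x_0|\},\qquad W_\R:=-W_\L ,
\]
and a {\bf wedge} is an image of $W_\L$ under the proper orthochronous Poincar\'e group $\poincare$.
A {\bf wedge-local net} assigns to each wedge $W$ a von Neumann algebra $\A(W)$ on a Hilbert space $\H$,
with the following properties.
\begin{enumerate}
\item[(1)] {\bf Isotony.} $\A(W_1)\subset\A(W_2)$ whenever $W_1\subset W_2$.
\item[(2)] {\bf Locality.} $\A(W')\subset\A(W)'$, where $W'$ is the causal complement of $W$.
\item[(3)] {\bf Covariance.} $U(g)\A(W)U(g)^*=\A(gW)$ for a strongly continuous unitary representation
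$U$ of $\poincare$.
\item[(4)] {\bf Positivity of energy.} The translations $U(x)=e^{iP\cdot x}$ have their spectrum in the
closed forward lightcone.
\item[(5)] {\bf Vacuum.} Up to a phase there is a unique invariant unit vector $\Omega$, and it is cyclic
for each $\A(W)$.
\end{enumerate}
The net satisfies {\bf wedge duality} if equality holds in (2). It has the {\bf Bisognano-Wichmann
property} if the modular group of $(\A(W),\Omega)$ is given by the boosts which preserve $W$.

Let $G_0\subset\poincare$ be the subgroup generated by all translations, the boosts in the
$x_1$-direction and the rotations about the $x_1$-axis. Let $\varrho$ be the rotation by $\pi$ about the
$x_3$-axis, so that $\varrho W_\L=W_\R$. One has $gW_\L\subset W_\L$ if and only if $g\in G_0$ and the
translation part of $g$ lies in $\overline{W_\L}$. Hence a net is determined by one algebra
(cf.\ \cite{BLS11}). Namely, let $U$ satisfy (4) and have a unique invariant vector $\Omega$, and let
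$\M$ be a von Neumann algebra with the cyclic vector $\Omega$ such that
\begin{equation}\label{eq:triple}
U(g)\M U(g)^*\subset\M\ \mbox{ if } gW_\L\subset W_\L,\qquad U(\varrho)\M U(\varrho)^*\subset\M'.
\end{equation}
Then $\A(gW_\L):=U(g)\M U(g)^*$ is a well-defined wedge-local net.

\subsection{One-particle space and Longo-Witten endomorphisms}\label{one-particle}
We fix $m>0$, identify the $(x_2,x_3)$-plane with $\CC$ and parametrize the mass shell by
\[
p(\theta,k)=(\mu\cosh\theta,\ \mu\sinh\theta,\ k),\qquad \mu=\sqrt{m^2+|k|^2}.
\]
We call $\theta\in\RR$ the {\bf rapidity} and $k\in\CC$ the {\bf transverse momentum}. The irreducible
representation $U_1$ of mass $m$ and spin $0$ acts on $\H_1:=L^2(\RR\times\CC,d\theta\,d^2k)$.
The translation by $x$ multiplies by $e^{ip(\theta,k)\cdot x}$, the boosts in $G_0$ shift $\theta$, the
rotations in $G_0$ rotate $k$, and $(U_1(\varrho)f)(\theta,k)=f(-\theta,-\bar k)$. We denote by $\F$ the
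Bose Fock space over $\H_1$, by $\Omega_0$ its vacuum, by $a^\dagger$ its creation operators and by
$\Gamma(U_1)$ the second quantization of $U_1$.

Let $K_\L$ be the real subspace of those $f\in\H_1$ for which, for almost every $k$, the function
$f(\cdot,k)$ belongs to the Hardy space $H^2$ of the strip $0<\im\zeta<\pi$, with
\[
f(\theta+i\pi,k)=\overline{f(\theta,-k)}.
\]
Similarly, $K_\R$ consists of the $g$ which extend to the strip $-\pi<\im\zeta<0$, with
$g(\theta-i\pi,k)=\overline{g(\theta,-k)}$. These are the standard subspaces of the free field for
$W_\L$ and $W_\R$ \cite{BGL02}. We use the following well-known properties.
\begin{itemize}
\item $K_\L$ and $K_\R$ are closed and have dense complex spans. Each is the symplectic complement of
the other: $g\in K_\R$ if and only if $\<f,g\>\in\RR$ for all $f\in K_\L$, and vice versa.
\item The modular group of $K_\L$ is the group of boosts $(\delta^{it}f)(\theta,k)=f(\theta-2\pi t,k)$.
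\item $U_1(g)K_\L\subset K_\L$ if $gW_\L\subset W_\L$, the same holds with $\R$ in place of $\L$, and
$U_1(\varrho)K_\L=K_\R$.
\end{itemize}
We put
\[
\E:=\{X\in B(\H_1): XK_\R\subset K_\R\}.
\]
This set is closed under products, and $X\in\E$ if and only if $\<f,Xg\>$ is real for all $f\in K_\L$ and
$g\in K_\R$. The translation invariant unitaries in $\E$ are the one-particle version of
{\bf Longo-Witten endomorphisms} \cite{LW11}. An {\bf inner symmetric function} is a bounded analytic
function $\f$ on the strip $0<\im\zeta<\pi$ whose boundary values satisfy
\[
|\f(\theta)|=1,\qquad \f(-\theta)=\f(\theta+i\pi)=\overline{\f(\theta)}.
\]
For each $\eta\in\RR$, the multiplication by $\f(\eta-\theta)$ is such an endomorphism.

\subsection{Scattering theory for wedge-local nets}\label{scattering-theory}
We use the Haag-Ruelle theory of \cite{BS07, Duell18}. Let $\A$ be a wedge-local net whose representation
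$U$ is equivalent to $\Gamma(U_1)$. We identify its one-particle space with $\H_1$ and write $E_1$ for
the projection onto it. Put $\M=\A(W_\L)$. An element $A\in\M$ is {\bf swappable} if $A\Omega\in\M'\Omega$.
Every element which is entire analytic for the modular group is swappable, hence the vectors $A\Omega$
with $A$ swappable are dense.

A {\bf wave packet} is a function $h\in C_c^\infty(\RR^4)$ supported in
$\{p: p_0>0,\ m^2/2<p\cdot p<2m^2\}$. With $\omega(p)=(m^2+p_1^2+p_2^2+p_3^2)^{1/2}$, we set
\[
h_t(x):=\frac1{(2\pi)^4}\int d^4p\; e^{-ip\cdot x}e^{i(p_0-\omega(p))t}h(p),\qquad
A_t(h):=\int d^4x\; h_t(x)\,U(x)AU(x)^*.
\]
The vector $A_t(h)\Omega=h(P)E_1A\Omega$ lies in $\H_1$ and does not depend on $t$. The {\bf velocity
support} of $h$ is $v(h):=\{(\omega(p),p_1,p_2,p_3)/\omega(p): p\in\supp h\}$. For each bounded
neighbourhood $N$ of $v(h)$ and each $l$, one has as $|t|\to\infty$ (see Appendix \ref{a-remark})
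\begin{equation}\label{eq:packet}
\int_{\RR^4}|h_t(x)|\,d^4x=O(|t|^4),\qquad \int_{\RR^4\setminus tN}|h_t(x)|\,d^4x=O(|t|^{-l}).
\end{equation}
We write $h\prec h'$ if $v_1<v_1'$ for all $v\in v(h)$ and $v'\in v(h')$. On the mass shell
$v_1=\tanh\theta$, so this is the ordering by rapidity.

For swappable $A_j$ and wave packets $h_j$, put $\psi_j=h_j(P)E_1A_j\Omega$. The {\bf collision states}
are the limits of $A_{1,t}(h_1)\cdots A_{n,t}(h_n)\Omega$. The outgoing ones are obtained for
$t\to+\infty$ and $h_1\prec\dots\prec h_n$, and the incoming ones for $t\to-\infty$ and
$h_n\prec\dots\prec h_1$. The net is {\bf asymptotically complete} if the maps which send
$a^\dagger(\psi_1)\cdots a^\dagger(\psi_n)\Omega_0$ to these limits extend to unitaries
$\Omega_\tout,\Omega_\tin:\F\to\H$. Its {\bf S-matrix} is then $S:=\Omega_\tout^*\Omega_\tin$.
These notions refer to $W_\L$. By covariance, the S-matrix for $gW_\L$ is
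$\Gamma(U_1(g))S\,\Gamma(U_1(g))^*$.

\section{Construction through operator-valued Longo-Witten endomorphisms}\label{general}

\subsection{The commutativity lemma}\label{commutativity}
For a bounded operator $R$ on $\H_1\otimes\H_1$ and $\psi\in\H_1$, we define the {\bf partial
expectation} $R_\psi\in B(\H_1)$ by
\[
\<f,R_\psi g\>=\<f\otimes\psi,R(g\otimes\psi)\>.
\]
The following lemma is modelled on \cite[Lemma 4.1]{Tanimoto12}. That lemma concerns operators of the form
$R=\int V(s)\otimes dE(s)$. For those, $R_\psi=\int V(s)\,d\<\psi,E(s)\psi\>$, and our hypothesis holds as
soon as each fibre $V(s)$ belongs to $\E$.

We number the factors of $\H_1\otimes\H_1^{\otimes n}$ by $0,1,\dots,n$, and let $R_{ij}$ denote $R$ acting
on the factors $i$ and $j$.

\begin{lemma}\label{lm:commutativity}
Assume that $R_\psi\in\E$ for all $\psi\in\H_1$. For $f\in K_\L$ and $g\in K_\R$, the bounded operator
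$C_n(f,g)$ on $\H_1^{\otimes n}$ defined by
\[
\<\Xi,C_n(f,g)\Psi\>=\<f\otimes\Xi,\ R_{01}R_{02}\cdots R_{0n}(g\otimes\Psi)\>
\]
is self-adjoint.
\end{lemma}
\begin{proof}
Let $\Psi=\psi_1\otimes\dots\otimes\psi_n$. Each of the factors $1,\dots,n$ is acted on by only one of the
operators $R_{0j}$, hence
\[
\<\Psi,C_n(f,g)\Psi\>=\<f,R_{\psi_1}R_{\psi_2}\cdots R_{\psi_n}g\>.
\]
This number is real, because $\E$ is closed under products. By polarization in each $\psi_j$, all matrix
elements of $C_n(f,g)-C_n(f,g)^*$ between product vectors vanish.
\end{proof}

\subsection{Construction of wedge-local nets}\label{constru}
Let $\flip$ be the flip on $\H_1\otimes\H_1$. We call a unitary $R$ on $\H_1\otimes\H_1$ an
{\bf admissible twist} if it has the following properties.
\begin{enumerate}
\item[(R1)] $RR_{21}=\1$, where $R_{21}=\flip R\flip$, and $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.
\item[(R2)] $R$ commutes with $U_1(g)\otimes U_1(g)$ for $g\in G_0$, and with
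$\flip\,(U_1(\varrho)\otimes U_1(\varrho))$.
\item[(R3)] $R$ commutes with all bounded functions of the two rapidities.
\item[(R4)] $R_\psi\in\E$ for all $\psi\in\H_1$.
\end{enumerate}
We fix such an $R$ for the rest of this section.

\subsubsection*{The Hilbert space}
Put $T:=R\flip$, and let $T_j$ be $T$ acting on the $j$-th and $(j+1)$-th factors of a tensor power.
Condition (R1) says that $T^2=\1$ and $T_1T_2T_1=T_2T_1T_2$. Hence the $T_j$ generate a unitary
representation $D_n$ of the symmetric group on $\H_1^{\otimes n}$. Let $Q_n$ be the projection onto its
invariant vectors. We set
\[
\H:=\bigoplus_{n\ge0}\H_n,\qquad \H_n:=Q_n\H_1^{\otimes n},\qquad \Omega:=1\in\H_0=\CC,
\]
and denote by $\D$ the subspace of vectors with finitely many nonzero components.

Let $\chi_+$ and $\chi_-$ be the projections in $\H_1^{\otimes n}$ onto the functions supported in
$\{\theta_1<\dots<\theta_n\}$ and in $\{\theta_1>\dots>\theta_n\}$, respectively. By (R3), $D_n$ permutes
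the $n!$ orderings of the rapidities simply transitively. Therefore $\sqrt{n!}\,\chi_\pm$ is a unitary from
$\H_n$ onto $\chi_\pm\H_1^{\otimes n}$, with the inverse $\sqrt{n!}\,Q_n$. The same applies to the Bose
Fock space, which is the case $R=\1$. We thus obtain two unitaries $V_\pm:\H\to\F$, characterized by
$\chi_\pm V_\pm\Psi=\chi_\pm\Psi$ for $\Psi\in\H_n$. They satisfy
\begin{equation}\label{eq:V}
V_\pm\sqrt{n!}\,Q_n(\psi_1\otimes\dots\otimes\psi_n)=a^\dagger(\psi_1)\cdots a^\dagger(\psi_n)\Omega_0
\end{equation}
whenever $\psi_1\otimes\dots\otimes\psi_n$ lies in the range of $\chi_\pm$.

The twist does not commute with all Lorentz transformations, so we transport the representation from $\F$:
\[
U(g):=V_-^*\,\Gamma(U_1(g))\,V_-,\qquad g\in\poincare .
\]
Let $Z_n$ be the unitary which reverses the order of the $n$ tensor factors.

\begin{lemma}\label{lm:U}
On $\H_n$ it holds that $U(g)=U_1(g)^{\otimes n}$ for $g\in G_0$, and
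$U(\varrho)=Z_nU_1(\varrho)^{\otimes n}$.
\end{lemma}
\begin{proof}
By (R2), $U_1(g)^{\otimes n}$ commutes with each $T_j$, and $Z_nU_1(\varrho)^{\otimes n}$ conjugates $T_j$
to $T_{n-j}$. Hence these operators preserve $\H_n$. They commute with $\chi_-$: in the second case the
order of the rapidities is reversed twice. On symmetric functions they coincide with $\Gamma(U_1(g))$ and
$\Gamma(U_1(\varrho))$. The assertion follows from the characterization of $V_-$.
\end{proof}

\subsubsection*{The fields}
For $f\in\H_1$ and $\Psi\in\H_n$ we define
\[
z_\L^\dagger(f)\Psi:=\sqrt{n+1}\,Q_{n+1}(f\otimes\Psi),\qquad
z_\R^\dagger(f)\Psi:=\sqrt{n+1}\,Q_{n+1}(\Psi\otimes f).
\]
Their adjoints on $\D$ are denoted by $z_\L(f)$ and $z_\R(f)$. On $\H_n$, the operator $z_\L(f)$ is
$\sqrt n$ times the contraction of the first tensor factor with $f$. We put
\[
\phi_\L(f):=z_\L^\dagger(f)+z_\L(f),\qquad \phi_\R(f):=z_\R^\dagger(f)+z_\R(f).
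\]
These operators are bounded on $\H_n$ by $2\sqrt{n+1}\,\|f\|$. Hence $\D$ consists of entire analytic
vectors and they are essentially self-adjoint on $\D$. We use the same symbols for their closures.

\begin{lemma}\label{lm:fields}
For $f\in K_\L$ and $g\in K_\R$, the unitaries $e^{i\phi_\L(f)}$ and $e^{i\phi_\R(g)}$ commute.
\end{lemma}
\begin{proof}
Both $z_\L^\dagger(f)z_\R^\dagger(g)$ and $z_\R^\dagger(g)z_\L^\dagger(f)$ send $\Psi\in\H_n$ to
$\sqrt{(n+1)(n+2)}\,Q_{n+2}(f\otimes\Psi\otimes g)$. So the two creation operators commute, and so do their
adjoints. The decomposition of the symmetric group into cosets gives
\[
z_\R^\dagger(g)\Psi=\frac1{\sqrt{n+1}}\sum_{j=1}^{n+1}T_jT_{j+1}\cdots T_n(\Psi\otimes g),
\]
where the product is empty for $j=n+1$. We apply $z_\L(f)$. In the terms with $j\ge2$ the first factor is
not affected by the $T$'s, and these terms add up to $z_\R^\dagger(g)z_\L(f)\Psi$. In the term with $j=1$ we
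move all flips to the right and find
\[
T_1\cdots T_n(\Psi\otimes g)=R_{01}\cdots R_{0n}(g\otimes\Psi).
\]
Thus $[z_\L(f),z_\R^\dagger(g)]=C_n(f,g)$ on $\H_n$, where $C_0(f,g)=\<f,g\>\in\RR$. By Lemma
\ref{lm:commutativity} this commutator is symmetric on $\D$, and therefore
\[
[\phi_\L(f),\phi_\R(g)]=[z_\L(f),z_\R^\dagger(g)]-[z_\L(f),z_\R^\dagger(g)]^*=0\quad\mbox{on }\D.
\]
For $\Xi,\Psi\in\D$, the expansions of $\<e^{-i\phi_\L(f)}\Xi,e^{i\phi_\R(g)}\Psi\>$ and
$\<e^{-i\phi_\R(g)}\Xi,e^{i\phi_\L(f)}\Psi\>$ in power series converge absolutely, and they agree term by
term.
\end{proof}

\begin{theorem}\label{th:net}
The algebra $\M:=\{e^{i\phi_\L(f)}:f\in K_\L\}''$ defines a wedge-local net
$\A(gW_\L):=U(g)\M U(g)^*$. This net has the Bisognano-Wichmann property and satisfies wedge duality.
\end{theorem}
\begin{proof}
The representation $U$ is equivalent to $\Gamma(U_1)$, so it has positive energy and a unique invariant
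vector. Put $\M_\R:=\{e^{i\phi_\R(g)}:g\in K_\R\}''$, which is contained in $\M'$ by Lemma \ref{lm:fields}.
Lemma \ref{lm:U} gives
\[
U(g)\phi_\L(f)U(g)^*=\phi_\L(U_1(g)f)\quad(g\in G_0),\qquad
U(\varrho)\phi_\L(f)U(\varrho)^*=\phi_\R(U_1(\varrho)f).
\]
Hence $U(\varrho)\M U(\varrho)^*=\M_\R$ and (\ref{eq:triple}) holds. The closure of $\M\Omega$ contains
$\phi_\L(f_1)\cdots\phi_\L(f_n)\Omega$ for $f_j\in K_\L$. This vector is
$\sqrt{n!}\,Q_n(f_1\otimes\dots\otimes f_n)$ plus components with fewer particles. By induction on $n$, the
vector $\Omega$ is cyclic for $\M$, hence also for $\M_\R$. So $\A$ is a wedge-local net.

For the modular group we argue as in \cite{BL04}. Let $\K$ and $\K'$ be the closures of
$\M_{\rm sa}\Omega$ and $\M'_{\rm sa}\Omega$, which are symplectic complements of each other. The fields
are affiliated with $\M$ and $\M'$, so $K_\L\subset\K$ and $K_\R\subset\K'$. For $\xi\in\K$ and $g\in K_\R$
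the number $\<E_1\xi,g\>=\<\xi,g\>$ is real. Together with the symmetric argument, this shows that
\begin{equation}\label{eq:E1}
E_1\K=K_\L,\qquad E_1\K'=K_\R .
\end{equation}
Therefore $\K=K_\L\oplus(\1-E_1)\K$, and the modular group $\Delta^{it}$ of $(\M,\Omega)$ restricts to
$\delta^{it}$ on $\H_1$.

Let $f\in K_\L$. The self-adjoint operators $X=\Delta^{it}\phi_\L(f)\Delta^{-it}$ and
$Y=\phi_\L(\delta^{it}f)$ are affiliated with $\M$ and agree on $\Omega$, hence on $\M'\Omega$. If
$X^n\Omega=Y^n\Omega$, then for all $B\in\M'$
\[
\<B\Omega,X^{n+1}\Omega\>=\<XB\Omega,X^n\Omega\>=\<YB\Omega,Y^n\Omega\>=\<B\Omega,Y^{n+1}\Omega\>.
\]
Thus $X^n\Omega=Y^n\Omega$ for all $n$. Since $\Omega$ is entire analytic for $X$ and $Y$ and separating
for $\M$, it follows that $e^{iX}=e^{iY}$. So $\Delta^{it}$ and the corresponding boost induce the same
automorphism of $\M$. Both fix $\Omega$, hence they coincide.

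Finally, the subalgebra $\M_\R\subset\M'$ is invariant under the boosts and has the cyclic vector
$\Omega$. By Takesaki's theorem \cite[Theorem IX.4.2]{TakesakiII}, $\M_\R=\M'$.
\end{proof}

\subsection{Collision states and S-matrix}\label{collision}
We now compute the collision states from the bounded operators of the net, as they were defined in Section
\ref{scattering-theory}.

\begin{proposition}\label{pr:collision}
Let $A_1,\dots,A_n\in\M$ be swappable, let $h_1,\dots,h_n$ be wave packets and put
$\psi_j=h_j(P)E_1A_j\Omega$. Assume either that $h_1\prec\dots\prec h_n$ and $t\to+\infty$, or that
$h_n\prec\dots\prec h_1$ and $t\to-\infty$. Then for every $l$
\[
\big\|A_{1,t}(h_1)\cdots A_{n,t}(h_n)\Omega-\sqrt{n!}\,Q_n(\psi_1\otimes\dots\otimes\psi_n)\big\|
=O(|t|^{-l}).
\]
\end{proposition}
\begin{proof}
We proceed by induction on $n$, the case $n=1$ being clear. Put
\begin{align*}
\Psi&:=z_\R^\dagger(\psi_n)\cdots z_\R^\dagger(\psi_2)\Omega
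=\sqrt{(n-1)!}\,Q_{n-1}(\psi_2\otimes\dots\otimes\psi_n),\\
\Psi'&:=z_\R^\dagger(\psi_n)\cdots z_\R^\dagger(\psi_2)\psi_1
=\sqrt{n!}\,Q_n(\psi_1\otimes\dots\otimes\psi_n).
\end{align*}
By (\ref{eq:packet}) the norm of $A_{1,t}(h_1)$ grows at most polynomially. So it is enough to show that
$\|A_{1,t}(h_1)\Psi-\Psi'\|=O(|t|^{-l})$ for all $l$. The vectors $\Psi$ and $\Psi'$ have bounded energy,
and the energy-momentum transfer of $A_{1,t}(h_1)$ lies in the compact set $\supp h_1$. Since $m>0$, there
is an $n_0$ independent of $t$ such that $A_{1,t}(h_1)\Psi-\Psi'$ has at most $n_0$ particles. It therefore
suffices to estimate its scalar products with unit vectors $\Xi$ having at most $n_0$ particles.

Since $A_j$ is swappable, (\ref{eq:E1}) allows us to write $E_1A_j\Omega=g_j+i\tilde g_j$ with
$g_j,\tilde g_j\in K_\R$. We set
\[
X_j(y):=\phi_\R(U_1(y)g_j)+i\phi_\R(U_1(y)\tilde g_j),\qquad y\in\RR^4 .
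\]
The function $h_j$ vanishes on the lower mass shell. Hence the annihilation parts drop out upon
integration, and $\int d^4y\;h_{j,t}(y)X_j(y)=z_\R^\dagger(\psi_j)$ on $\D$ for all $t$.

Put $A_1(x)=U(x)A_1U(x)^*$. If $y_j-x\in W_\R$, the two fields in $X_j(y_j)$ are affiliated with
$U(x)\M'U(x)^*$. Consequently, if this holds for $j=2,\dots,n$, then
\begin{equation}\label{eq:swap}
\<\Xi,A_1(x)X_n(y_n)\cdots X_2(y_2)\Omega\>=\<X_2(y_2)^*\cdots X_n(y_n)^*\Xi,\ A_1(x)\Omega\>.
\end{equation}
For arbitrary $x,y_2,\dots,y_n$, both sides are bounded by a constant which does not depend on these points
or on $\Xi$. By the ordering of the wave packets, there are bounded neighbourhoods $N_j$ of $v(h_j)$ such
that $tN_j-tN_1\subset W_\R$ for $j\ge2$ and all $t$ of the given sign.

We integrate both sides of (\ref{eq:swap}) against $h_{1,t}(x)\prod_{j\ge2}h_{j,t}(y_j)$. The left-hand
side gives $\<\Xi,A_{1,t}(h_1)\Psi\>$ and the right-hand side gives $\<\Xi,\Psi'\>$. The integrands agree
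on $tN_1\times\dots\times tN_n$. By (\ref{eq:packet}), the complement of this set contributes
$O(|t|^{-l})$ for every $l$, uniformly in $\Xi$.
\end{proof}

\begin{theorem}\label{th:smatrix}
The net of Theorem \ref{th:net} is asymptotically complete, with $\Omega_\tout=V_+^*$ and
$\Omega_\tin=V_-^*$. Its S-matrix preserves the particle number. For a symmetric function $\Psi$ of $n$
particles, the symmetric function $S\Psi$ is determined by
\[
\chi_+S\Psi=\chi_+D_n(w_n)\Psi,
\]
where $w_n$ is the permutation which reverses the order. For $n=2$ this reads
$\chi_+S\Psi=\chi_+R\Psi$.
\end{theorem}
\begin{proof}
The vectors $E_1A\Omega$ with $A$ swappable are dense in $\H_1$. Hence, for an open interval $I$, the vectors
$h(P)E_1A\Omega$ with $v_1\in\tanh I$ on $v(h)$ are total in $L^2(I\times\CC)$. Products of ordered disjoint
intervals cover $\{\theta_1<\dots<\theta_n\}$, and similarly for the opposite order. So the vectors
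$\psi_1\otimes\dots\otimes\psi_n$ occurring in Proposition \ref{pr:collision} are total in
$\chi_\pm\H_1^{\otimes n}$. The first assertion now follows from that proposition and (\ref{eq:V}).

Thus $S=V_+V_-^*$. We have $V_-^*\Psi=\sum_\pi D_n(\pi)\chi_-\Psi$, and only the term $\pi=w_n$ is supported
in $\{\theta_1<\dots<\theta_n\}$. This gives the formula. For $n=2$ we use $D_2(w_2)=R\flip$ and
$\flip\Psi=\Psi$.
\end{proof}

\section{Construction through recutting of polygons}\label{recutting}

\subsection{The recutting map}\label{recutting-map}
We call a pair or a triple of complex numbers {\bf generic} if their moduli are nonzero and distinct. The
generic tuples have full Lebesgue measure. For a generic pair $(a,b)$ we put
\begin{equation}\label{eq:recut}
a':=\bar a\,\frac{a+b}{\bar a+\bar b},\qquad b':=\bar b\,\frac{a+b}{\bar a+\bar b},\qquad
J(a,b):=\frac{\big||a|^2-|b|^2\big|}{|a+b|^2}.
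\end{equation}
Thus $a'$ and $b'$ are the mirror images of $a$ and $b$ in the line $\RR(a+b)$. Replacing two consecutive
edges $a,b$ of a polygon by $b',a'$ is Adler's {\bf recutting} \cite{Adler93}.

\begin{lemma}\label{lm:recut}
On generic pairs the following hold.
\begin{enumerate}
\item The map $(a,b)\mapsto(a',b')$ is an involution which preserves $|a|$, $|b|$, $a+b$, $J$ and the
Lebesgue measure. It commutes with the exchange of $a$ and $b$ and with the diagonal action of $O(2)$, and
$J$ is invariant under both.
\item For fixed $b$ and $r=|a|$, the map $a/r\mapsto a'/r$ is the fractional linear transformation of the
unit circle given by the matrix
\[
L_r(b):=\begin{pmatrix}r&b\\ \bar b&r\end{pmatrix}.
\]
The modulus of its derivative is $J(a,b)$. The same holds with the roles of $a$ and $b$ exchanged.
\item The map $(a,b)\mapsto(c,d):=(-a,b')$ is a bijection, and
\[
(c',d')=(-a',b),\qquad J(c,d)=J(a,b)^{-1},\qquad d^2c\,d^2d=J(a,b)\,d^2a\,d^2b .
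\]
\end{enumerate}
\end{lemma}
\begin{proof}
In the coordinates $a+b$ and $a-b$, the map fixes the first and reflects the second in a line which depends
only on the first. This shows that the measure is preserved, and the rest of the first item is immediate.

With $u=a/r$ and $\bar u=1/u$ we have $a'/r=(ru+b)/(\bar bu+r)$. The derivative with respect to $u$ is
$(r^2-|b|^2)/(\bar bu+r)^2$, and $|\bar bu+r|=|a+b|$. This proves the second item.

For the third, we compute
\[
c+d=b'-a=\frac{\bar b(a+b)-a(\bar a+\bar b)}{\bar a+\bar b}=\frac{|b|^2-|a|^2}{|a+b|^2}\,(a+b).
\]
So $c+d$ spans the same line as $a+b$. The pairs $(a,b)$ and $(c,d)$ are reflected in the same line, which
gives $(c',d')=(-a',b)$. Also $|c+d|=J(a,b)|a+b|$, which gives $J(c,d)=J(a,b)^{-1}$. For fixed $a$, the
map $b\mapsto b'$ is a diffeomorphism of each circle $|b|={\rm const}$, and it stretches the arc length by
$J(a,b)$. The bijectivity and the formula for the measure follow.
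\end{proof}

Next we consider a generic triple $(a,b,c)$ and number its entries by $1,2,3$. We recut all three pairs,
each time keeping the results in their places. This can be done in the order $12,13,23$ or in the order
$23,13,12$. Let $J_{ij}$ be the value of $J$ on the pair $ij$ at the moment when it is recut. The first
assertion below is the known Yang-Baxter property \cite{Adler93, Veselov03}. We recall its proof because
the second assertion follows from it by differentiation.

\begin{lemma}\label{lm:yb}
The two orders lead to the same triple. They also give the same values of $J_{12}J_{13}$ and of
$J_{13}J_{23}$.
\end{lemma}
\begin{proof}
Let $(b',c')$ be the recutting of $(b,c)$. We have $b'+c'=b+c$ and $b'\overline{c'}=c\bar b$. Hence for
every $r$
\begin{equation}\label{eq:lax}
L_r(c)L_r(b)=\begin{pmatrix}r^2+c\bar b&r(b+c)\\ r(\bar b+\bar c)&r^2+\bar cb\end{pmatrix}
=L_r(b')L_r(c').
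\end{equation}
Put $r=|a|$. In the first order, the first entry meets $b$ and then $c$, so $a/r$ is transformed by
$L_r(c)L_r(b)$. In the second order it meets $c'$ and then $b'$, so $a/r$ is transformed by
$L_r(b')L_r(c')$. By (\ref{eq:lax}) these are the same map of the circle. Hence the final first entries
agree. By the chain rule and Lemma \ref{lm:recut}, the modulus of the derivative of this map is
$J_{12}J_{13}$ in either order.

Exchanging the labels $1$ and $3$ exchanges the two orders. So the same argument applies to the third entry
and to $J_{13}J_{23}$. The second entries then agree because the sum of the three entries is preserved.
\end{proof}

We also introduce a parameter $\lambda\in[0,\infty]$. From now on, $a',b'$ and $J(a,b)$ are given by
(\ref{eq:recut}) if $|a|,|b|\le\lambda$, and we put $(a',b')=(a,b)$ and $J(a,b)=1$ otherwise. The first and
third items of Lemma \ref{lm:recut} remain true, because the moduli are preserved and these items are
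trivial for the identity map. Lemma \ref{lm:yb} remains true as well: if one of the three moduli exceeds
$\lambda$, then at most one pair is changed, and it is changed in the same way in both orders.

\subsection{Construction of the twist}\label{twist}
Let $\f$ be an inner symmetric function. For $\Psi\in\H_1\otimes\H_1$ we define
\begin{equation}\label{eq:R}
(R\Psi)(\theta,a;\eta,b):=\f(\eta-\theta)\,J(a,b)^{i(\theta-\eta)/\pi}\;\Psi(\theta,a';\eta,b').
\end{equation}

\begin{proposition}\label{pr:admissible}
The operator $R$ is an admissible twist.
\end{proposition}
\begin{proof}
The recutting preserves the measure and the prefactor has modulus one, so $R$ is unitary. Condition (R3) is
clear.

(R1) The operator $R_{21}$ is given by (\ref{eq:R}) with the complex conjugate prefactor. Since the
recutting is an involution which preserves $J$, we get $RR_{21}=\1$. The operators $R_{12}R_{13}R_{23}$ and
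$R_{23}R_{13}R_{12}$ recut the three transverse momenta in the two orders of Lemma \ref{lm:yb}. In either
case the prefactor is
\[
\prod_{j<l}\f(\theta_l-\theta_j)\,J_{jl}^{\,i(\theta_j-\theta_l)/\pi}
=(J_{12}J_{13})^{i(\theta_1-\theta_2)/\pi}\,(J_{13}J_{23})^{i(\theta_2-\theta_3)/\pi}
\prod_{j<l}\f(\theta_l-\theta_j).
\]
By that lemma, the two operators are equal.

(R2) The components $p_0,p_1$ of each particle depend only on its rapidity and the modulus of its
transverse momentum, and these are preserved. The sum $a+b$ is preserved too. Hence $R$ commutes with the
translations. It commutes with the boosts in $G_0$ because the prefactor depends only on $\theta-\eta$, and
with the rotations in $G_0$ by Lemma \ref{lm:recut}. The conjugation by $U_1(\varrho)\otimes U_1(\varrho)$
changes the sign of $\theta-\eta$ and applies an element of $O(2)$ to $a$ and $b$. So it transforms $R$ into
$R_{21}$, which is the last assertion of (R2).

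(R4) Let $f\in K_\L$, $g\in K_\R$ and $\psi\in\H_1$. We have to show that $I:=\<f,R_\psi g\>$ is real.
Explicitly,
\begin{equation}\label{eq:I}
I=\int d\eta\,d^2a\,d^2b\;\overline{\psi(\eta,b)}\,\psi(\eta,b')
\int d\theta\;\overline{f(\theta,a)}\,g(\theta,a')\,\f(\eta-\theta)\,J(a,b)^{i(\theta-\eta)/\pi}.
\end{equation}
This integral converges absolutely, by the Schwarz inequality and the invariance of the measure.

For almost every $(\eta,a,b)$, the functions $\zeta\mapsto\overline{f(\bar\zeta,a)}$ and
$\zeta\mapsto g(\zeta,a')$ belong to the Hardy space $H^2$ of the strip $-\pi<\im\zeta<0$. The remaining
factors $\f(\eta-\zeta)$ and $J(a,b)^{i(\zeta-\eta)/\pi}$ are analytic and bounded there. The bound depends
on $(a,b)$, which does not matter because $(a,b)$ is fixed. So the inner integral can be shifted to the line
$\zeta=\theta-i\pi$, where the four factors become
\[
f(\theta,-a),\qquad \overline{g(\theta,-a')},\qquad \overline{\f(\eta-\theta)},\qquad
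J(a,b)\cdot J(a,b)^{i(\theta-\eta)/\pi}.
\]
Now we substitute $(c,d)=(-a,b')$ in the outer integral. By the third item of Lemma \ref{lm:recut}, the
extra factor $J(a,b)$ is the Jacobian of this substitution, and $-a'=c'$, $b=d'$, $J(a,b)=J(c,d)^{-1}$.
We obtain
\[
I=\int d\eta\,d^2c\,d^2d\;\psi(\eta,d)\,\overline{\psi(\eta,d')}
\int d\theta\;f(\theta,c)\,\overline{g(\theta,c')}\;\overline{\f(\eta-\theta)}\,
J(c,d)^{-i(\theta-\eta)/\pi}.
\]
This is the complex conjugate of (\ref{eq:I}).
\end{proof}

\subsection{Nets with momentum transfer}\label{main}

\begin{theorem}\label{th:main}
Let $m>0$, $\lambda\in[0,\infty]$ and let $\f$ be an inner symmetric function. There is a wedge-local net
$\A_{\lambda,\f}$ on four-dimensional Minkowski space with the following properties.
\begin{enumerate}
\item Its representation of $\poincare$ is equivalent to that of the free scalar field of mass $m$.
\item It has the Bisognano-Wichmann property and satisfies wedge duality.
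\item It is asymptotically complete, and its S-matrix is given by Theorem \ref{th:smatrix} with $R$ as in
(\ref{eq:R}). In particular, for two particles
\begin{equation}\label{eq:S2}
(S\Psi)(\theta,a;\eta,b)=\f(|\theta-\eta|)\,J(a,b)^{-i|\theta-\eta|/\pi}\;\Psi(\theta,a';\eta,b').
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{pr:admissible} we can apply Theorems \ref{th:net} and \ref{th:smatrix}. The latter gives
(\ref{eq:S2}) for $\theta<\eta$. Both sides are symmetric under the exchange of the two particles, hence
the formula holds almost everywhere.
\end{proof}

Formula (\ref{eq:S2}) says that incoming particles with the momenta $p(\theta,a)$ and $p(\eta,b)$ leave with
the momenta $p(\theta,a')$ and $p(\eta,b')$. For $|a|,|b|\le\lambda$, the transferred momentum is spacelike
and has the length
\begin{equation}\label{eq:transfer}
|a'-a|=|b'-b|=\frac{2\,|\im(\bar ab)|}{|a+b|},
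\end{equation}
since this is twice the distance of $a$ from the line $\RR(a+b)$. It is nonzero almost everywhere, and it
is unbounded for $\lambda=\infty$.

We call two nets {\bf equivalent} if a unitary intertwines their wedge algebras and their representations
of $\poincare$.

\begin{corollary}\label{cr:transfer}
Let $\lambda>0$. There are open subsets $B_1,B_2$ of the mass shell with the following property. If two
particles come in with momenta in $B_1$ and $B_2$, then with probability one neither of the outgoing momenta
lies in $B_1\cup B_2$. Hence $\A_{\lambda,\f}$ is not equivalent to any net whose two-particle S-matrix is a
multiplication operator in momentum space. Moreover, nets with different $(\lambda,\f)$ are inequivalent.
\end{corollary}
\begin{proof}
Choose $\theta_0<\eta_0$ and $a_0,b_0$ with $0<|a_0|<|b_0|<\lambda$ and $\im(\bar a_0b_0)\ne0$. Then
$a_0'\ne a_0$ and $b_0'\ne b_0$ by (\ref{eq:transfer}). Let $B_1$ and $B_2$ be neighbourhoods of
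$(\theta_0,a_0)$ and $(\eta_0,b_0)$ with disjoint ranges of rapidities. If they are small enough, then by
continuity $(\theta,a')\notin B_1\cup B_2$ and $(\eta,b')\notin B_1\cup B_2$ for all $(\theta,a)\in B_1$ and
$(\eta,b)\in B_2$. The first assertion follows from (\ref{eq:S2}).

An equivalence can be normalized to preserve the vacuum. It then acts on the irreducible space $\H_1$ by a
phase, and it maps collision states to collision states. So equivalent nets have the same two-particle
S-matrix. This proves the second assertion. The third follows because $\lambda$ and $\f$ can be read off
from (\ref{eq:S2}).
\end{proof}

For $\f=1$ and $\lambda=0$ we have $R=\1$, and $\A_{0,1}$ is the net of the free field. The S-matrix of
$\A_{\lambda,1}$ tends strongly to $\1$ as $\lambda\to0$, since it acts trivially on wave functions supported
where all transverse momenta exceed $\lambda$ in modulus.

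\begin{remark}\label{rm:kinematics}
Suppose that a collision of two particles conserves the total momentum, and the components $p_0,p_1$ of each
particle separately. Then the outgoing transverse momentum of the first particle lies on the circle of radius
$|a|$ about $0$ and on the circle of radius $|b|$ about $a+b$. These circles meet in $a$ and in its mirror
image in $\RR(a+b)$. So recutting is the only momentum transfer compatible with these conservation laws.
\end{remark}

\section{Conclusion and outlook}\label{conclusion}
We have shown that Poincar\'e covariance, positivity of energy, wedge-locality and asymptotic completeness
are compatible with momentum transfer in four dimensions, already for one massive scalar particle. The
argument rests on two facts. The Longo-Witten condition needs to be checked only on partial expectations, so
the S-matrix does not have to be diagonal in the momenta. And the Jacobian of recutting is multiplicative in
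the sense of Lemma \ref{lm:yb}, so its imaginary powers can be included in a Yang-Baxter operator.

The interaction still differs from that of a local theory in several respects. The S-matrix singles out the
edge of the wedge, hence it is not Lorentz invariant. This is consistent with \cite{BBS01}, where it is shown
that temperate polarization-free generators exclude elastic scattering in local theories in more than two
dimensions. Furthermore, by (\ref{eq:S2}) the distribution of the outgoing momenta depends only on $|\Psi|$.
The deflection therefore does not weaken with the impact parameter, and we do not obtain a finite cross
section. Finally, the particle number is conserved.

By Remark \ref{rm:kinematics}, a continuous distribution of scattering angles requires that the components
$p_0,p_1$ of the individual particles be no longer conserved. Whether this, or particle production, can be
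achieved by a wedge-local net in four dimensions is left open.

\appendix
\section{A remark on wave packets}\label{a-remark}
We recall the standard proof of (\ref{eq:packet}). The phase in the definition of $h_t(x)$ is
$-p\cdot x+(p_0-\omega(p))t$. Its gradient with respect to $p$ has the Euclidean length $|x-tv|$, where
$v\in v(h)$ is the velocity of $p$. If $x\notin tN$, then $|x-tv|\ge\varepsilon|t|$ for some
$\varepsilon>0$, and also $|x-tv|\ge|x|-2|t|$. Hence $|x-tv|\ge c(|t|+|x|)$ on $\supp h$ for some $c>0$. The
higher derivatives of the phase are $O(|t|)$ on $\supp h$. Repeated integration by parts gives
\[
|h_t(x)|\le C_l\,(|t|+|x|)^{-l}\qquad(x\notin tN,\ |t|\ge1)
\]
for every $l$, and this yields the second estimate. The first follows because $h_t$ is uniformly bounded and
the volume of $tN$ is $O(|t|^4)$.

\begin{thebibliography}{99}

\bibitem{Adler93} V.~E. Adler. Recuttings of polygons. {\em Funct. Anal. Appl.} 27 (1993), 141--143.

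\bibitem{Alazzawi13} S. Alazzawi. Deformations of fermionic quantum field theories and integrable models.
{\em Lett. Math. Phys.} 103 (2013), 37--58.

\bibitem{AL17} S. Alazzawi and G. Lechner. Inverse scattering and local observable algebras in integrable
quantum field theories. {\em Commun. Math. Phys.} 354 (2017), 913--956.

\bibitem{BT13} M. Bischoff and Y. Tanimoto. Construction of wedge-local nets of observables through
Longo-Witten endomorphisms. II. {\em Commun. Math. Phys.} 317 (2013), 667--695.

\bibitem{BT15} M. Bischoff and Y. Tanimoto. Integrable QFT and Longo-Witten endomorphisms.
{\em Ann. Henri Poincar\'e} 16 (2015), 569--608.

\bibitem{BBS01} H.-J. Borchers, D. Buchholz and B. Schroer. Polarization-free generators and the S-matrix.
{\em Commun. Math. Phys.} 219 (2001), 125--140.

\bibitem{BGL02} R. Brunetti, D. Guido and R. Longo. Modular localization and Wigner particles.
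{\em Rev. Math. Phys.} 14 (2002), 759--786.

\bibitem{BL04} D. Buchholz and G. Lechner. Modular nuclearity and localization.
{\em Ann. Henri Poincar\'e} 5 (2004), 1065--1080.

\bibitem{BLS11} D. Buchholz, G. Lechner and S.~J. Summers. Warped convolutions, Rieffel deformations and the
construction of quantum field theories. {\em Commun. Math. Phys.} 304 (2011), 95--123.

\bibitem{BS07} D. Buchholz and S.~J. Summers. String- and brane-localized causal fields in a strongly nonlocal
model. {\em J. Phys. A} 40 (2007), 2147--2163.

\bibitem{CL23} R. Correa da Silva and G. Lechner. Modular structure and inclusions of twisted Araki-Woods
algebras. {\em Commun. Math. Phys.} (2023), arXiv:2212.02298.

\bibitem{Duell18} M. Duell. $N$-particle scattering in relativistic wedge-local quantum field theory.
{\em Commun. Math. Phys.} 364 (2018), 203--232.

\bibitem{DD23} M. Duell and W. Dybalski. Asymptotic completeness in a class of massive wedge-local quantum
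field theories in any dimension. {\em Commun. Math. Phys.} (2023).

\bibitem{GL07} H. Grosse and G. Lechner. Wedge-local quantum fields and noncommutative Minkowski space.
{\em JHEP} 11 (2007), 012.

\bibitem{HL18} S. Hollands and G. Lechner. $SO(d,1)$-invariant Yang-Baxter operators and the dS/CFT
correspondence. {\em Commun. Math. Phys.} 357 (2018), 159--202.

\bibitem{Lechner03} G. Lechner. Polarization-free quantum fields and interaction.
{\em Lett. Math. Phys.} 64 (2003), 137--154.

\bibitem{Lechner12} G. Lechner. Deformations of quantum field theories and integrable models.
{\em Commun. Math. Phys.} 312 (2012), 265--302.

\bibitem{LS14} G. Lechner and C. Sch\"utzenhofer. Towards an operator-algebraic construction of integrable
global gauge theories. {\em Ann. Henri Poincar\'e} 15 (2014), 645--678.

\bibitem{LM95} A. Liguori and M. Mintchev. Fock representations of quantum fields with generalized statistics.
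{\em Commun. Math. Phys.} 169 (1995), 635--652.

\bibitem{LW11} R. Longo and E. Witten. An algebraic construction of boundary quantum field theory.
{\em Commun. Math. Phys.} 303 (2011), 213--232.

\bibitem{TT13} S. Tabachnikov and E. Tsukerman. On the discrete bicycle transformation.
{\em Publ. Mat. Urug.} 14 (2013), 201--219.

\bibitem{TakesakiII} M. Takesaki. {\em Theory of Operator Algebras II}. Springer, 2003.

\bibitem{Tanimoto12} Y. Tanimoto. Construction of wedge-local nets of observables through Longo-Witten
endomorphisms. {\em Commun. Math. Phys.} 314 (2012), 443--469.

\bibitem{Veselov03} A.~P. Veselov. Yang-Baxter maps and integrable dynamics.
{\em Phys. Lett. A} 314 (2003), 214--221.

\end{thebibliography}
\end{document}
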